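\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Bd}{\mathbb B}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Her}{\mathbb H}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1\,|\,#2\rangle}

\begin{document}
\title[Aperiodicity on average]{Aperiodicity on average and uniqueness of
pseudo-expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\Cst$-inclusion $A\subseteq B$ has a unique
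pseudo-expectation if and only if it satisfies an averaged form of
Kishimoto's condition. This strengthens the theorem of Kwa\'sniewski and
Meyer that aperiodic inclusions have a unique pseudo-expectation, and it
lets us settle the converse of their theorem. The converse holds for all
regular inclusions. It holds for all inclusions of a given algebra $A$ if
and only if $A$ has an essential ideal of Type~I. For separable $A$, the
latter condition is also equivalent to aperiodicity of the inclusion of
$A$ into its injective envelope. Furthermore, every regular inclusion in
which $A$ detects ideals in all intermediate algebras is aperiodic. This
answers a question of Zarikian.
\end{abstract}
\maketitle

\section{Introduction}

Criteria for simplicity and pure infiniteness of crossed products often
rest on a compression property discovered by Kishimoto~\cite{Ki}.
Kwa\'sniewski and Meyer turned it into a property of an arbitrary
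$\Cst$-inclusion $A\subseteq B$, called \emph{aperiodicity}. Another way
to say that $A$ is large in $B$ goes back to Pitts~\cite{Pi}. It requires
that there be only one \emph{pseudo-expectation}, that is, only one
completely positive contraction from $B$ to the injective envelope $I(A)$
that fixes $A$. The main theorem on general inclusions in \cite{KM22} says
that aperiodicity implies this uniqueness. That article asks whether the
converse is true and whether $A\subseteq I(A)$ is aperiodic
\cite[Remarks 7.5 and~3.17]{KM22}. Zarikian recently restated the first
problem as open \cite[Question~1.3]{Z26}, pointing out that one would like
to describe uniqueness without mentioning $I(A)$. We give such a
description and answer both questions. Figure~\ref{fig} shows the
resulting implications.

\begin{figure}[htbp]
\centering
\begin{tikzcd}[column sep=large,row sep=large]
\text{aperiodic}
 \ar[r,Rightarrow,shift left=1ex]
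 \ar[d,Rightarrow,"E\text{ faithful}"]
& \text{aperiodic on average}
 \ar[l,Rightarrow,dashed,shift left=1ex,"(*)"]
 \ar[d,Leftrightarrow]\\
A\text{ supports all }C \ar[d,Rightarrow]
& \text{unique pseudo-expectation }E
 \ar[dl,Rightarrow,"E\text{ faithful}"]\\
A\text{ detects ideals in all }C
 \ar[uu,Rightarrow,dashed,bend left=80,"\text{regular}"] &
\end{tikzcd}
\caption{Properties of an inclusion $A\subseteq B$. Here $C$ runs through
the intermediate $\Cst$-algebras. The arrow $(*)$ holds if the inclusion
is regular or if $A$ has an essential ideal of Type~I.}
\label{fig}
\end{figure}

Aperiodicity asks for compressions $axa$ of $x\in B$ that are close
to~$A$. If sums $\sum c_i^*xc_i$ are allowed instead, we call the
inclusion \emph{aperiodic on average}. Our main result,
Theorem~\ref{thm:main}, says that this is necessary and sufficient for
uniqueness of the pseudo-expectation, for every $\Cst$-inclusion. As a
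consequence, uniqueness passes to corners, which was asked in
\cite[Section~2.3]{Z26}.

For regular inclusions, averaging gains nothing. We show that a regular
inclusion is aperiodic if it has a unique pseudo-expectation, and also if
$A$ detects ideals in all intermediate $\Cst$-algebras
(Theorem~\ref{thm:regular}). The second statement answers
\cite[Question~3.2.1]{Z24} in the stronger form proposed at the end of
that paper. Many cases were known. Zarikian treated crossed products by
groups \cite{Z19,Z24}. Crossed products by inverse semigroups are covered
in \cite[Theorems 7.2 and~7.3]{KM22} when $A$ has an essential ideal that
is separable, simple or of Type~I. The strongest earlier results are
in~\cite{KM26}. There the second statement is proved when $A$ is simple,
and for arbitrary $A$ when the inclusion is topologically graded, using a
theorem of Geffen and Ursu~\cite{GU}. Our proof needs no grading. Its main
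tool is the convexity of the numerical range.

Without regularity, the converse of the Kwa\'sniewski--Meyer theorem is
false, and we determine exactly for which $A$ it fails: those without an
essential ideal of Type~I (Theorem~\ref{thm:typeI}). If such an algebra is
separable, then even $A\subseteq I(A)$ is not aperiodic
(Theorem~\ref{thm:envelope}). So faithfulness of the pseudo-expectation
does not help. It follows that the regular monotone completion of a
separable antiliminal $\Cst$-algebra is never injective. We do not decide
for which non-separable $A$ the inclusion $A\subseteq I(A)$ is aperiodic.

Two examples mark the limits of these results. A unique faithful
pseudo-expectation does not force $A$ to support $B$
(Example~\ref{exa:support}). And an equivariant version of Tanaka's
counterexample to Naimark's problem~\cite{Ta} gives, in ZFC, an aperiodic
action that is not topologically free (Example~\ref{exa:naimark}). Such an
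action is sought in \cite[Remark~4.9]{KM22}.

Section~\ref{sec:def} contains the definitions and the results that we
quote. The main theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:regular} treats regular inclusions,
Section~\ref{sec:typeI} the Type~I condition, and
Section~\ref{sec:envelope} the injective envelope. We return to crossed
products in Section~\ref{sec:crossed}.

\section{Aperiodicity and aperiodicity on average}\label{sec:def}

Throughout, $A\ne0$, and inclusions need not be unital or non-degenerate.
We write $A^1=A\oplus\C1$ and let $A_1^+$ be the set of positive elements
of norm one. Let $\Her(A)$ be the set of non-zero hereditary
$\Cst$-subalgebras of $A$.

A \emph{column} in $A$ is a finite family $c=(c_i)$ of elements of $A$.
For $x$ in an $A$-bimodule, put
\[
 \Phi_c(x)=\sum_i c_i^*xc_i,\qquad
 \norm c=\norm{\Phi_c(1)}^{1/2}=\Bigl\lVert\sum_i c_i^*c_i\Bigr\rVert^{1/2}.
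\]
The product of two columns is $cd=(c_id_j)_{i,j}$, so that
$\Phi_{cd}=\Phi_d\circ\Phi_c$. Elements of $A$ count as columns of length
one. On a $\Cst$-algebra containing $A$, the map $\Phi_c$ is positive and
has norm at most $\norm c^2$.

\begin{definition}
Let $X$ be a normed $A$-bimodule. An element $x\in X$ satisfies
\emph{Kishimoto's condition} if $\inf\{\norm{axa}:a\in D_1^+\}=0$ for
every $D\in\Her(A)$. If all elements do, $X$ is
\emph{aperiodic}~\cite{KM18,KM21}. We call $X$ \emph{aperiodic on average}
if
\[
 \inf\{\norm{\Phi_c(x)}: c\text{ is a column in }D,\ \norm c=1\}=0
\]
for all $x\in X$ and $D\in\Her(A)$. An inclusion $A\subseteq B$ is
\emph{aperiodic} or \emph{aperiodic on average} if the bimodule $B/A$ has
that property.
\end{definition}

Aperiodicity clearly implies aperiodicity on average. Both properties pass
to subbimodules and to images under bounded bimodule maps. The elements
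that satisfy Kishimoto's condition form a closed linear subspace
\cite[Lemma~4.2]{KM18}.

We use \emph{excision} in the following form (see
\cite[Proposition~2.2]{AAP} and \cite[Proposition~4.11]{KM22}). Let $f$ be
a pure state on $A$ and let $D\in\Her(A)$ satisfy $\norm{f|_D}=1$. Then
there is a net $(a_n)$ in $D_1^+$ with $\norm{a_n(x-f(x))a_n}\to0$ for all
$x\in A^1$.

The injective envelope $I(A)$ is a unital $\Cst$-algebra that contains the
minimal unitisation $\tilde A$ of $A$. It is injective. It is also
\emph{rigid}: the identity is the only complete contraction $I(A)\to I(A)$
that fixes $A$ pointwise (see \cite{H79} and \cite[Section~4.2]{BL}). Thus
pseudo-expectations always exist, and the only one for an inclusion
$A\subseteq B$ with $B\subseteq I(A)$ is the inclusion map.
Pseudo-expectations are $A$-bimodule maps \cite[Lemma~3.2]{KM21}.
Injective $\Cst$-algebras are monotone complete and hence
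$\mathrm{AW}^*$-algebras. In particular, their positive elements have
support projections.

One says that $A$ \emph{detects ideals} in $B$ if every non-zero ideal of
$B$ has non-zero intersection with $A$. And $A$ \emph{supports} $B$ if
every non-zero positive element of $B$ dominates a non-zero positive
element of $A$ in the Cuntz preorder $\precsim$ of $B$. This implies that
$A$ detects ideals in $B$.

\begin{theorem}\label{thm:known}
Let $A\subseteq B$ be a $\Cst$-inclusion.
\begin{enumerate}
\item If it is aperiodic and has a faithful pseudo-expectation, then $A$
supports $B$ \textup{\cite[Theorem~3.6]{KM22}}.
\item $A$ detects ideals in all intermediate $\Cst$-algebras if and only
if every pseudo-expectation is faithful \textup{(\cite[Theorem~3.5]{PZ};
see \cite[Section~1.3]{Z24} for the non-unital case)}.
\end{enumerate}
\end{theorem}

\section{Aperiodicity on average and pseudo-expectations}\label{sec:main}

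\begin{theorem}\label{thm:main}
A $\Cst$-inclusion $A\subseteq B$ has a unique pseudo-expectation $E$ if
and only if it is aperiodic on average. In that case, $\ker E$ is the
largest $A$-subbimodule of $B$ that is aperiodic on average.
\end{theorem}

Both implications come from the following alternative. It is a
Hahn--Banach argument in the spirit of Magajna's separation
theorem~\cite{Ma}, which was applied to inclusions in \cite{KU,KM26}. Its
second condition is a variant of R\o rdam's relative fullness~\cite{Ro}.

\begin{proposition}\label{pro:alt}
Let $A\subseteq B$ be a $\Cst$-inclusion and $x=x^*\in B$. Exactly one of
the following holds:
\begin{enumerate}
\item $E(x)\le0$ for some pseudo-expectation $E$;
\item $\Phi_c(x)\ge h$ for some column $c$ in $A$ and some non-zero
$h\in A^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
If both hold, then $h\le\Phi_c(E(x))\le0$, which is absurd. Assume that
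(2) fails. Let $a=a^*\in A^1$ satisfy $a\le\Phi_c(x)$ in $B^1$ for some
column $c$. For $d\in A$ and $e=(d^*ad)_+$ we get $\Phi_{cde}(x)\ge e^3$,
so $e=0$. Letting $d$ run through an approximate unit shows that
$f(a)\le0$ for every state $f$ of $A$, extended to $A^1$ by $f(1)=1$.

Fix such a state $f$ and consider the convex cone
\[
 P=\{b-\Phi_c(x): b\in(B^1)^+,\ c\text{ a column in }A\}
\]
in the self-adjoint part of $B^1$. We have just shown that $f\ge0$ on
$P\cap A^1$. Since $1$ is an interior point of $P$, Krein's extension
theorem extends $f$ to a functional $g$ with $g\ge0$ on $P$. So $g$ is a
state on $B^1$ with $g(d^*xd)\le0$ for all $d\in A$. Let $(\rho,\xi)$ be
its GNS representation. Compressing $\rho$ to $\overline{\rho(A)\xi}$
gives a completely positive contraction $\phi_f$ on $B$ that extends the
GNS representation of $f$ and satisfies $\phi_f(x)\le0$.

The sum $\phi=\bigoplus_f\phi_f\colon B\to\Bd(H)$ restricts to a faithful
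representation of $A$. By injectivity, the inverse of $\phi|_A$ extends to
a completely positive contraction $\psi\colon\Bd(H)\to I(A)$. Then
$E=\psi\circ\phi$ satisfies~(1).
\end{proof}

\begin{corollary}\label{cor:IA}
If $y=y^*\in I(A)$ and $y\not\le0$, then $\Phi_c(y)\ge h$ for some column
$c$ in $A$ and some non-zero $h\in A^+$. No non-zero $A$-subbimodule of
$I(A)$ is aperiodic on average.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{pro:alt} and rigidity. A
non-zero subbimodule $X$ contains some $y$ with
$\operatorname{Re}y\not\le0$. Hence it contains $z=\Phi_c(y)$ with
$\operatorname{Re}z\ge h$ for a non-zero $h\in A^+$. Let
$0<\delta<\norm h$ and let $D\in\Her(A)$ be generated by $(h-\delta)_+$.
Then $d^*hd\ge\delta d^*d$ for $d\in D$. So $\norm{\Phi_b(z)}\ge\delta$
for all columns $b$ in $D$ of norm one.
\end{proof}

Call a column $c$ \emph{$\eps$-flat} for $x=x^*\in B$ if there is
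$\lambda\in\mathbb R$ with
\[
 (\lambda-\eps)\Phi_c(1)\le\Phi_c(x)\le(\lambda+\eps)\Phi_c(1).
\]
Then $cd$ and all scalar multiples of $c$ are $\eps$-flat for $x$ as well,
for any column $d$.

\begin{lemma}\label{lem:flat}
Assume that $A\subseteq B$ has a unique pseudo-expectation $E$. Let
$x=x^*\in B$, $\eps>0$, and let $c$ be a non-zero column in $A$. There is
a column $d$ in $A$ such that $cd$ is non-zero and $\eps$-flat for $x$.
\end{lemma}

\begin{proof}
Since $\Phi_c(1)\ne0$, there is a least $\lambda\in\mathbb R$ with
$\Phi_c(E(x))\le\lambda\Phi_c(1)$. Then
$E(\Phi_c(x-\lambda+\eps))\not\le0$. As $E$ is the only
pseudo-expectation, Proposition~\ref{pro:alt} gives a column $d_1$ such
that $\Phi_{cd_1}(x-\lambda+\eps)$ is positive and non-zero. In
particular, $cd_1\ne0$. Next,
\[
 E\bigl(\Phi_{cd_1}(\lambda+\eps-x)\bigr)\ge\eps\,\Phi_{cd_1}(1),
\]
so the left side is not $\le0$. The proposition now gives a column $d_2$
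such that $\Phi_{cd_1d_2}(\lambda+\eps-x)$ is positive and non-zero. Take
$d=d_1d_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\subseteq B$ be aperiodic on average. The difference of two
pseudo-expectations induces a bounded bimodule map $B/A\to I(A)$. Its
range is aperiodic on average, hence zero by Corollary~\ref{cor:IA}.

Conversely, assume uniqueness. Let $x\in B$, $D\in\Her(A)$ and $\eps>0$.
Start with a non-zero element of $D$ and apply Lemma~\ref{lem:flat} twice.
This gives a non-zero column $c$ with entries in $DA$ that is $\eps$-flat
for $\operatorname{Re}x$ and $\operatorname{Im}x$. Choose $i$ with
$c_i\ne0$. The column $cc_i^*$ is non-zero and has entries in
$DAD\subseteq D$. Rescale it to a column $b$ of norm one. Then
$\norm{\Phi_b(x)-\lambda\Phi_b(1)}\le2\eps$ for some $\lambda\in\C$. Since
$\Phi_b(1)\in A$, the inclusion is aperiodic on average.

If $X\subseteq B$ is aperiodic on average, then so is $E(X)$, and
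Corollary~\ref{cor:IA} gives $X\subseteq\ker E$. If $z\in\ker E$ and
$a\in A$, then $\norm a=\norm{E(z-a)}\le\norm{z-a}$. Thus
\begin{equation}\label{eq:ker}
 \norm z\le2\norm z_{B/A}\qquad\text{for }z\in\ker E .
\end{equation}
So $\ker E$ inherits aperiodicity on average from $B/A$.
\end{proof}

\begin{corollary}
If $A\subseteq B$ has a unique pseudo-expectation, then so has
$D\subseteq\overline{DBD}$ for each $D\in\Her(A)$. In particular, this
applies to $pAp\subseteq pBp$ for each non-zero projection $p\in A$.
\end{corollary}

\begin{proof}
We have $\Her(D)\subseteq\Her(A)$. Compressing by an approximate unit of
$D$ shows that elements of $\overline{DBD}$ have the same distance from
$D$ as from $A$. So aperiodicity on average is inherited.
\end{proof}

For simple algebras, the theorem becomes a relative Dixmier property.

\begin{corollary}
Let $A\subseteq B$ be a unital inclusion with $A$ simple. It has a unique
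pseudo-expectation if and only if, for every $x\in B$, the norm closure of
$\{\sum c_i^*xc_i: c_i\in A,\ \sum c_i^*c_i=1\}$ meets $\C1$.
\end{corollary}

\begin{proof}
By simplicity, for each non-zero column $c$ there is a column $d$ with
$\Phi_{cd}(1)=1$. Assuming uniqueness, apply this to a column that is
$\eps$-flat for $\operatorname{Re}x$ and $\operatorname{Im}x$. Then
$\Phi_{cd}(x)$ is within $2\eps$ of a scalar. These scalars have a cluster
point as $\eps\to0$. Conversely, let $D\in\Her(A)$ and $a\in D_1^+$.
Choose $d$ with $\Phi_{ad}(1)=1$, and then $c$ with $\Phi_c(1)=1$ such
that $\Phi_c(\Phi_{ad}(x))$ is close to a scalar. The column $adca$ lies
in $D$, has norm one, and $\Phi_{adca}(x)$ is close to $A$.
\end{proof}

\section{Regular inclusions}\label{sec:regular}

A \emph{slice} for $A\subseteq B$ is a closed $A$-subbimodule
$M\subseteq B$ with $M^*M\subseteq A$ and $MM^*\subseteq A$. The inclusion
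is \emph{regular} if the slices span a dense subspace of $B$.
Equivalently, it is non-degenerate and the normalisers of $A$ span a dense
subspace. Indeed, elements of slices are normalisers, and in the
non-degenerate case a normaliser $n$ lies in the slice
$\overline{\operatorname{span}}\,AnA$.

\begin{theorem}\label{thm:regular}
A regular inclusion $A\subseteq B$ is aperiodic if and only if it has a
unique pseudo-expectation. Moreover, the following are equivalent for such
an inclusion:
\begin{enumerate}
\item it is aperiodic and has a faithful pseudo-expectation;
\item it has a unique pseudo-expectation, and this is faithful;
\item $A$ supports all intermediate $\Cst$-algebras;
\item $A$ detects ideals in all intermediate $\Cst$-algebras;
\item there is a faithful pseudo-expectation, and $A$ detects ideals in
$\Cst(A,M)$ for all $M$ in some family of slices with dense span.
\end{enumerate}
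\end{theorem}

The proof deals with one slice $M$ at a time. Put $C=\Cst(A,M)$. Since $M$
is a Hilbert $A$-bimodule, the Rieffel correspondence applies to it. In
particular, if $A$ acts irreducibly on $H$, then $M\otimes_AH$ is zero or
irreducible.

\begin{lemma}\label{lem:slice}
Let $x\in M$ with $\norm x\le1$, $D\in\Her(A)$ and $\delta>0$. Assume
$\norm{axa}_{C/A}\ge4\delta$ for all $a\in D_1^+$. Let
$\pi\colon A\to\Bd(H)$ be irreducible with $\pi(D)\ne0$. Then
$M\otimes_AH\cong H$. Moreover, there are representations
$\sigma,\sigma'\colon C\to\Bd(H)$ extending $\pi$, and $z\in\T$, such that
\[
 \sigma'(x)=z\sigma(x),\qquad |z-1|\ge\delta,\qquad
 |\ip\xi{\sigma(x)\xi}|\ge\delta
\]
for all unit vectors $\xi\in\overline{\pi(D)H}$.
\end{lemma}

\begin{proof}
Let $\xi\in\overline{\pi(D)H}$ be a unit vector and $f$ its vector state
on $A$. Let $r$ be the diameter of
\[
 V=\{g(x): g\text{ is a state on }C\text{ extending }f\}.
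\]
We first show $r\ge2\delta$. This is a quantitative form of Anderson's
criterion~\cite{An}. Fix $\lambda\in V$, and let $y\in C^1$ be the real or
imaginary part of $x-\lambda$. Let $(a_n)$ in $D_1^+$ excise $f$. Choose
states $g_n$ on $C^1$ with $|g_n(a_nya_n)|=\norm{a_nya_n}$. Any weak$^*$
cluster point $g$ of the functionals $g_n(a_n\,\cdot\,a_n)$ is positive,
with $g(1)\le1$ and $g|_A=g(1)f$. Hence $|g(y)|\le r$. This proves
$\limsup\norm{a_nya_n}\le r$. Therefore
$4\delta\le\limsup\norm{a_n(x-\lambda)a_n}\le2r$.

Now let $g$ be a state on $C$ extending $f$, with GNS triple
$(\rho,K,\eta)$. The subspace $\overline{\rho(A)\eta}$ is a copy of $H$
containing $\eta$. The map
\[
 v\colon M\otimes_AK\to K,\qquad m\otimes\zeta\mapsto\rho(m)\zeta,
\]
is an isometry that intertwines the actions of $A$. Since $r>0$, some such
$g$ has $g(x)\ne0$. Then $v(M\otimes_AH)$ is not orthogonal to $H$. By
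Schur's lemma, there is a unitary intertwiner
$U\colon M\otimes_AH\to H$. It follows that $M^*\otimes_AH\cong H$ as
well. Fix $U$, independently of $\xi$ and $g$, and put
$T(m)\zeta=U(m\otimes\zeta)$. Then $\norm{T(x)}\le1$.

For an arbitrary extension $g$, the $\pi$-isotypic subspace of $\rho|_A$
contains $\eta$ and is invariant under $M$ and $M^*$. So it is all of $K$.
Write $K=H\otimes L$ with $\rho(a)=\pi(a)\otimes1$ for $a\in A$. Then
$\eta=\xi\otimes l$ for a unit vector $l$. The isometry
$v\circ(U\otimes1)^{-1}$ commutes with $\rho(A)$, so it is of the form
$1\otimes w$. That is,
\[
 \rho(m)=T(m)\otimes w\qquad\text{for }m\in M.
\]
The range of $v$ contains $\rho(MM^*)K$. This spans a dense subspace
because $\pi(MM^*)\ne0$. Hence $w$ is unitary, and
$\rho(C)\subseteq\Bd(H)\otimes\Cst(w)$.

Let $\Sigma$ be the set of $t\in\T$ for which there is a representation
$\sigma_t$ of $C$ on $H$ with $\sigma_t|_A=\pi$ and $\sigma_t|_M=tT$.
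Evaluating at characters of $\Cst(w)$ shows that $\Sigma$ contains the
spectrum of $w$. So $\ip l{wl}$ lies in the closed convex hull of
$\Sigma$. Since $g(x)=\ip\xi{T(x)\xi}\ip l{wl}$, we obtain
\[
 2\delta\le r\le|\ip\xi{T(x)\xi}|\cdot\operatorname{diam}\Sigma .
\]
The two factors on the right are at most $1$ and $2$, respectively. Thus
$|\ip\xi{T(x)\xi}|\ge\delta$ for every $\xi$ as above, and there are
$s,t\in\Sigma$ with $|s-t|\ge\delta$. Take $\sigma=\sigma_s$,
$\sigma'=\sigma_t$ and $z=t/s$.
\end{proof}

\begin{proposition}\label{pro:slice}
If $A\subseteq C$ is aperiodic on average, or if $A$ detects ideals in
$C$, then all elements of $M$ satisfy Kishimoto's condition in $C/A$.
\end{proposition}

\begin{proof}
Assume that the conclusion fails. Then there are $x$, $D$ and $\delta$ as
in Lemma~\ref{lem:slice}. Let $\Omega\subseteq\widehat A$ be the non-empty
open set of classes $\pi$ with $\pi(D)\ne0$. For each $\pi\in\Omega$,
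choose $\sigma_\pi,\sigma'_\pi,z_\pi$ as in the lemma. Let $W_\pi$ be the
closure of the set of numbers $\ip\xi{\sigma_\pi(x)\xi}$ for unit vectors
$\xi\in\overline{\pi(D)H_\pi}$. By the Toeplitz--Hausdorff theorem,
$W_\pi$ is a compact \emph{convex} subset of the annulus
$\{\delta\le|w|\le1\}$. We refute both hypotheses.

Let $c$ be a column in $D$ of norm one. There are $\pi\in\Omega$ and a
unit vector $\xi\in H_\pi$ with $\sum\norm{\pi(c_i)\xi}^2=1$. By
convexity, $w=\ip\xi{\sigma_\pi(\Phi_c(x))\xi}$ lies in $W_\pi$. The
functional $\ip\xi{(\sigma'_\pi-\sigma_\pi)(\cdot)\xi}$ has norm at most
$2$, vanishes on $A$, and maps $\Phi_c(x)$ to $(z_\pi-1)w$. So
$\norm{\Phi_c(x)}_{C/A}\ge\delta^2/2$. Thus $A\subseteq C$ is not
aperiodic on average.

Next consider all pairs $(W,z)$, where $W$ is a non-empty compact convex
subset of the annulus and $z\in\T$ satisfies $|z-1|\ge\delta$. They form a
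compact space for the Hausdorff metric. For each pair we have
$zW\not\subseteq W$. Otherwise $W$ would contain the averages
$\frac1n\sum_{k<n}z^kw$ for $w\in W$, and these tend to $0$. So there is
an affine function $\ell(w)=\operatorname{Re}(\omega w)-t$ with
\begin{equation}\label{eq:sep}
 \max\nolimits_W\ell<0<\max\nolimits_{zW}\ell .
\end{equation}
This is an open condition on $(W,z)$, so finitely many functions $\ell$
suffice for all pairs. A finite union of nowhere dense sets is nowhere
dense. Hence there are a single $\ell$, a non-zero ideal $J$ of $A$ with
$\widehat J\subseteq\Omega$, and a dense subset $Z\subseteq\widehat J$
such that \eqref{eq:sep} holds for $(W_\pi,z_\pi)$ whenever $\pi\in Z$.

Let $y=\operatorname{Re}(\omega x)-t\in C^1$. Then $\sigma_\pi(d^*yd)\le0$
for all $d\in D$ and $\pi\in Z$. Fix $\pi_0\in Z$. The subspace
$\pi_0(D\cap J)H_{\pi_0}$ is dense in $\overline{\pi_0(D)H_{\pi_0}}$
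because $DJD\subseteq D\cap J$ and $\pi_0|_J$ is non-degenerate. So the
second inequality in \eqref{eq:sep} gives $d\in D\cap J$ with
$\sigma'_{\pi_0}(d^*yd)\not\le0$. Then $b=(d^*yd)_+$ is non-zero, and
$\sigma_\pi(b)=0$ for all $\pi\in Z$.

By Lemma~\ref{lem:slice}, $M$ fixes every point of $\widehat J$. So
$\overline{MJ}=\overline{JM}$ by the Rieffel correspondence. Hence
$\overline{JC}$ is an ideal of $C$. It contains $b$, and
$A\cap\overline{JC}=J$. The ideal
$\overline{JC}\cap\bigcap_{\pi\in Z}\ker\sigma_\pi$ is therefore non-zero.
Its intersection with $A$ is $J\cap\bigcap_{\pi\in Z}\ker\pi=0$. Thus $A$
does not detect ideals in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If the pseudo-expectation is unique, then $B/A$ and all its subbimodules
are aperiodic on average by Theorem~\ref{thm:main}. By
Proposition~\ref{pro:slice}, the elements of all slices satisfy
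Kishimoto's condition in $B/A$. They span a dense subspace, so the
inclusion is aperiodic. The converse is contained in
Theorem~\ref{thm:main}. In particular, (1) and (2) are equivalent.
Condition (1) passes to intermediate algebras, so
Theorem~\ref{thm:known} gives
(1)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5). Finally, (5) implies
(1) by Proposition~\ref{pro:slice}.
\end{proof}

\section{The Type I condition}\label{sec:typeI}

We now fix $A$ and allow all inclusions. Recall the following dichotomy
from \cite[Sections 6.1--6.2]{Pe}. If the largest Type~I ideal of $A$ is
essential, then every $D\in\Her(A)$ contains a non-zero commutative
hereditary subalgebra. Otherwise its annihilator is a non-zero
\emph{antiliminal} ideal $J$. Then no $D\in\Her(J)$ is of Type~I, so each
of them has an infinite-dimensional irreducible representation.

\begin{theorem}\label{thm:typeI}
A $\Cst$-algebra $A$ has an essential ideal of Type~I if and only if every
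inclusion $A\subseteq B$ with a unique pseudo-expectation is aperiodic.
\end{theorem}

\begin{proof}
Let $A$ have an essential ideal of Type~I, and let $A\subseteq B$ have a
unique pseudo-expectation. Take $x\in B$, $D\in\Her(A)$ and $\eps>0$. We
may assume $D=\mathrm C_0(Y)$. Theorem~\ref{thm:main} gives a column $c$
in $D$ of norm one with $\norm{\Phi_c(x)}_{B/A}<\eps$. Choose $t\in Y$
with $\sum|c_i(t)|^2=1$. If $a\in D_1^+$ is supported close enough to $t$,
then each $\norm{c_ia-c_i(t)a}$ is as small as we like. So we may arrange
$\norm{a\Phi_c(x)a-axa}<\eps$. Then $\norm{axa}_{B/A}<2\eps$.

Now let $J\ne0$ be an antiliminal ideal in $A$. Embed $A$ into
$\prod_f\Bd(H_f)$ through the GNS representations $(\pi_f,H_f,\xi_f)$ of
all pure states $f$. Let $\mathcal T$ consist of the families $T=(T_f)$
that are bounded in trace norm and have $T_f=0$ whenever $f|_J=0$. This is
a self-adjoint ideal in the product. So $B=A+\overline{\mathcal T}$ is a
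$\Cst$-algebra.

We claim that $\overline{\mathcal T}$ is aperiodic on average. It suffices
to consider $T\in\mathcal T$. Let $D\in\Her(A)$. If $D\cap J=0$, then
$DJ=0$ and hence $DT=0$. Otherwise $D\cap J$ has an irreducible
representation $\pi$ containing orthonormal vectors
$\zeta_1,\dots,\zeta_N$, for any given $N$. The row of rank-one operators
$\zeta_1\mapsto\zeta_i$ is a contraction. Kaplansky's density theorem for
$\Mat_N(D\cap J)$ gives $c_1,\dots,c_N\in D\cap J$ with
$\sum c_ic_i^*\le1$ and $\pi(c_i)\zeta_1$ close to $\zeta_i$. Thus we may
arrange $\norm c^2\ge N/2$. The inequality $\sum c_ic_i^*\le1$ and the
Cauchy--Schwarz inequality give $\norm{\Phi_c(R)}\le\norm R_1$ for
rank-one operators $R$ on $H_f$, and hence for all trace class operators.
So the normalised column $b=c/\norm c$ satisfies
\[
 \norm{\Phi_b(T)}\le\frac2N\sup_f\norm{T_f}_1 .
\]
This proves the claim. By Theorem~\ref{thm:main}, $A\subseteq B$ has a
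unique pseudo-expectation $E$, and $\mathcal T\subseteq\ker E$.

Define $P\in\mathcal T$ by letting $P_f$ be the projection onto $\C\xi_f$
whenever $f|_J\ne0$. For $a\in J_1^+$ we have
$\norm{aPa}=\sup_ff(a^2)=1$. Then $\norm{aPa}_{B/A}\ge1/2$ by
\eqref{eq:ker}. So $A\subseteq B$ is not aperiodic.
\end{proof}

\section{The inclusion into the injective envelope}\label{sec:envelope}

The pseudo-expectation in the last proof is not faithful. For separable
$A$, there are also counterexamples inside $I(A)$, where faithfulness is
automatic.

\begin{theorem}\label{thm:envelope}
For a separable $\Cst$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has an essential ideal of Type~I;
\item $A\subseteq I(A)$ is aperiodic;
\item every inclusion of $A$ into a separable $\Cst$-algebra that has a
unique pseudo-expectation, which is faithful, is aperiodic.
\end{enumerate}
\end{theorem}

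Separability cannot be dropped, because $A=I(A)$ for the hyperfinite
$\mathrm{II}_1$ factor. The theorem rests on a property of injective
algebras. Call a non-zero projection \emph{continuous} if it dominates no
non-zero abelian projection. In an $\mathrm{AW}^*$-algebra, a continuous
projection dominates $N$ non-zero, orthogonal, equivalent projections for
every $N$ (see~\cite{Be}).

\begin{proposition}\label{pro:osc}
Let $\mathcal Q$ be a countable set of continuous projections in an
injective $\Cst$-algebra $Q$. There is $y\in Q$ with $0\le y\le1$ and
$\norm{qyq}=\norm{q(1-y)q}=1$ for all $q\in\mathcal Q$.
\end{proposition}

We first show that, up to a small perturbation, a continuous projection
has subprojections that compress a given finite-dimensional algebra to
scalars.

\begin{lemma}\label{lem:units}
Let $C\subseteq Q$ be a finite-dimensional unital $\Cst$-subalgebra, $q$ a
continuous projection, $N\ge1$ and $\eps>0$. There are a state $f$ on $C$
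and non-zero matrix units $(e_{ij})_{i,j\le N}$ in $Q$ such that
$p=\sum e_{ii}$ satisfies $\norm{p-qp}<\eps$ and $pcp=f(c)p$ for all
$c\in C$.
\end{lemma}

\begin{proof}
Fix a pure state $f$ on $Q$ with $f(q)=1$. For each $\delta>0$ there is a
non-zero projection $r\le q$ with $\norm{rcr-f(c)r}\le\delta\norm c$ for
$c\in C$. Indeed, take the support projection of $(a-\frac12)_+$, where
$a\in(qQq)_1^+$ is far out in a net excising $f$. After shrinking $r$, we
may assume that it is the sum of $N$ equivalent orthogonal projections.

Choose matrix units $(m^k_{ij})$ for the simple summands of $C$ such that
$f(m^k_{ij})=\delta_{ij}\lambda^k_i$. Let
$\Lambda=\{(k,i):\lambda_i^k>0\}$. Consider the row
\[
 u=\bigl((\lambda_i^k)^{-1/2}m^k_{1i}r\bigr)_{(k,i)\in\Lambda}.
\]
The matrix $u^*u\in\Mat_\Lambda(rQr)$ is block diagonal with respect to
$k$, and its distance from the unit is $O(\delta)$. For small $\delta$,
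the row $v=u(u^*u)^{-1/2}$ is therefore $O(\delta)$-close to $u$. Its
entries $v_i^k\in m^k_{11}Qr$ satisfy
$(v_i^k)^*v_j^l=\delta_{kl}\delta_{ij}r$. Put
\[
 w=\sum_{(k,i)\in\Lambda}(\lambda_i^k)^{1/2}m^k_{i1}v_i^k .
\]
A check on matrix units gives $w^*cw=f(c)r$ for all $c\in C$. In
particular, $w^*w=r$. Moreover, $w$ is $O(\delta)$-close to $sr$, where
$s=\sum_\Lambda m_{ii}^k$. And $\norm{r-sr}^2\le\delta$ because
$f(1-s)=0$. So $\norm{w-r}<\eps$ for small $\delta$. Then $p=ww^*$ has the
required properties, and $w$ transports matrix units from $rQr$ to $pQp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:osc}]
Enumerate $\mathcal Q\times\{0,1\}\times\{1,\frac12,\frac13,\dots\}$ as
$(q_n,t_n,\eps_n)_{n\ge1}$. We construct finite-dimensional subalgebras
$\C1=C_0\subseteq C_1\subseteq\cdots$ of $Q$. Given $C_{n-1}$, choose
$N_n\ge\dim(C_{n-1})/\eps_n$. Lemma~\ref{lem:units} for
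$C_{n-1},q_n,N_n,\eps_n$ gives $f_n$, $(e^n_{ij})$ and $p_n$. Let $C_n$ be
the linear span of $C_{n-1}$ and the sets $C_{n-1}e^n_{ij}C_{n-1}$. It is
a finite-dimensional $\Cst$-algebra because
$e^n_{ij}ce^n_{kl}=f_n(c)\delta_{jk}e^n_{il}$ for $c\in C_{n-1}$.

Write $y^{[0]}=y$ and $y^{[1]}=1-y$. Given a unital representation of
$C_n$ on a Hilbert space $H$, call $y\in\Bd(H)$ \emph{$n$-admissible} if
$0\le y\le1$ and
\begin{equation}\label{eq:adm}
 \frac1{N_m}\sum_{i=1}^{N_m}e^m_{1i}\,y^{[t_m]}\,e^m_{i1}\le\eps_me^m_{11}
\end{equation}
for $m=1,\dots,n$. Direct sums of $n$-admissible operators are
$n$-admissible.

\smallskip\noindent\emph{Claim.} For every unital representation of $C_n$
on $H$, every $\xi\in H$ and $t\in\{0,1\}$, there is an $n$-admissible $y$
with $y\xi=t\xi$.\smallskip

For $n=0$ take $y=t$. Assume the claim for $n-1$. Let $(K,\kappa)$ be the
GNS space and cyclic vector of the state $f_n$ on $C_{n-1}$. The map
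$c\kappa\otimes\zeta\mapsto c\zeta$ identifies $K\otimes p_nH$ with a
$C_{n-1}$-invariant subspace of $H$, and $\kappa\otimes p_nH$ with $p_nH$.
The component of $\xi$ in this subspace lies in $K\otimes L$ for some
$L\subseteq p_nH$ with $\dim L\le\dim K\le\dim C_{n-1}$. Put
\[
 H'=K\otimes(p_nH\ominus L),\qquad H''=H\ominus H'.
\]
Both spaces are $C_{n-1}$-invariant, and $\xi\in H''$. By induction, there
are $(n-1)$-admissible operators $y'$ on $K$ and $y''$ on $H''$ with
$y'\kappa=t_n\kappa$ and $y''\xi=t\xi$. Then $y=(y'\otimes1)\oplus y''$ is
$(n-1)$-admissible, and $y\xi=t\xi$. The operator $y^{[t_n]}$ vanishes on
$p_nH\ominus L$. So $p_ny^{[t_n]}p_n$ has trace at most $\dim L$. For
$m=n$, the left side of \eqref{eq:adm} is thus a positive operator on
$e^n_{11}H$ of trace at most $\dim L/N_n\le\eps_n$. This proves the claim.

Now represent $Q$ faithfully and unitally on $H$. The sets of
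$n$-admissible operators are non-empty, weakly compact and decreasing. So
some operator belongs to all of them. Let $y$ be its image under a
conditional expectation $\Bd(H)\to Q$, which exists by injectivity. Then
$0\le y\le1$, and $y$ satisfies \eqref{eq:adm} for all $m$. Subtracting
\eqref{eq:adm} from $e^m_{11}$ shows
$\norm{p_m(1-y^{[t_m]})p_m}\ge1-\eps_m$. Hence
$\norm{q_m(1-y^{[t_m]})q_m}\ge1-3\eps_m$ for all $m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Theorem~\ref{thm:typeI} and rigidity show that (1) implies (2) and (3).
Assume that (1) fails, and let $J\ne0$ be an antiliminal ideal. Let
$\mathcal Q$ consist of the support projections in $I(A)$ of the elements
$(a-1+\frac1m)_+$, where $m\ge2$ and $a$ runs through a countable dense
subset of $J_1^+$.

These projections are continuous. Otherwise there are $a\in J_1^+$ and a
non-zero abelian projection $e\le2a$. Corollary~\ref{cor:IA} gives a
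column $c=(c_1,\dots,c_k)$ and a non-zero $h\in A^+$ with
$h\le\Phi_c(e)\le2\Phi_c(a)$. So $h\in J$. Let $0<\delta<\norm h$, and let
$r$ be the support projection of $(h-\delta)_+$. The column $v=(ec_ir)_i$
satisfies $v^*v\ge rhr\ge\delta r$. So conjugation by $v(v^*v)^{-1/2}$
embeds $rI(A)r$ into $\Mat_k(eI(A)e)$, and $eI(A)e$ is commutative. Then
the hereditary subalgebra of $J$ generated by $(h-\delta)_+$ has no
irreducible representation of dimension larger than $k$. This is a
contradiction.

Let $y\in I(A)$ be given by Proposition~\ref{pro:osc}. For $a\in J_1^+$
there are $q\in\mathcal Q$ with $\norm{aq-q}$ arbitrarily small. Hence
\begin{equation}\label{eq:osc}
 \norm{aya}=\norm{a(1-y)a}=1\qquad\text{for all }a\in J_1^+ .
\end{equation}
This implies $\norm{a(y-\lambda)a}\ge1/2$ for $a\in J_1^+$ and real
$\lambda$: use the first norm if $\lambda\le1/2$ and the second one if
$\lambda\ge1/2$. Now let $a\in J_1^+$ and $z=z^*\in A$. Choose a pure
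state $f$ with $f(a)=1$ and a net $(b_n)$ in $J_1^+$ excising it. Then
$\norm{ab_n-b_n}\to0$, since $f((1-a)^2)=0$. Therefore
\[
 \norm{aya-z}\ge\limsup\norm{b_n(y-f(z))b_n}\ge1/2 .
\]
So $y$ violates Kishimoto's condition modulo $A$. Thus (2) fails, and (3)
fails for the inclusion $A\subseteq\Cst(A,y)$.
\end{proof}

Hamana's regular monotone completion $\overline A$ is a $\Cst$-algebra
between $\tilde A$ and $I(A)$. Each self-adjoint $y\in\overline A$ is the
least upper bound in $\overline A$ of the self-adjoint elements of
$\tilde A$ below it~\cite{H81}.

\begin{corollary}
If $A$ is separable and antiliminal, then $\overline A\ne I(A)$. So
$\overline A$ is not injective.
\end{corollary}

\begin{proof}
Take $y$ as in \eqref{eq:osc}, with $J=A$. Let $a\in\tilde A$ be
self-adjoint with $a\le y$. If $a\not\le0$, there are $\delta\in(0,1)$ and
$b\in A_1^+$ with $bab\ge\delta b^2$. Then $\norm{b(1-y)b}\le1-\delta$,
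contrary to \eqref{eq:osc}. So all such $a$ satisfy $a\le0$. Since
$y\not\le0$, we get $y\notin\overline A$. An injective algebra between
$\tilde A$ and $I(A)$ must equal $I(A)$ by rigidity.
\end{proof}

Finally, aperiodicity cannot be replaced by aperiodicity on average in
Theorem~\ref{thm:known}(1). We use Euler classes in the manner of
Villadsen~\cite{Vi}.

\begin{example}\label{exa:support}
There is a unital inclusion $A\subseteq B$, with $A$ a UHF algebra and $B$
separable, that has a unique faithful pseudo-expectation although $A$ does
not support $B$.

We construct algebras $B_n=\mathrm C(X_n,\Mat_{k_n})$ over closed
connected manifolds, with projections $y_n\in B_n$ whose rational Euler
classes $e(y_n)$ are non-zero. Start with the Hopf projection over
$\C\mathrm P^1$. Given $X=X_n$ and $y=y_n$ of rank $r$, choose a finite
non-empty set $S\subseteq X$ and $m>r$. Let $F$ be the manifold of
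$r$-tuples $(L_1,\dots,L_r)$ of orthogonal rank-one projections in
$\Mat_m$, and put $R=1-\sum L_j$. Let $X_{n+1}=(F\times X^r)^S$, with
coordinates $L_j^s$ and $x_j^s$, and let $k_{n+1}=k_nm|S|$. Define a
unital embedding $\phi\colon B_n\to B_{n+1}$ by
\[
 \phi(h)=\bigoplus_{s\in S}\Bigl(h(s)\otimes R^s
   +\sum_{j=1}^rh(x_j^s)\otimes L_j^s\Bigr),
\]
and put $y_{n+1}=\phi(y)$.

The class $e(y_{n+1})$ is the external product of $|S|$ copies of
$e(R)^r\prod_je(y(x_j)\otimes L_j)\in H^*(F\times X^r)$. The K\"unneth
component of the latter class of highest degree in $X^r$ is
$e(R)^r\times e(y)\times\dots\times e(y)$. On the Grassmannian of
$r$-planes in $\C^m$, the projections of $r$ fixed independent vectors
form a section of $R^{\oplus r}$ with a single, transversal zero. The
cohomology of this Grassmannian injects into that of $F$. So $e(R)^r\ne0$,
and hence $e(y_{n+1})\ne0$.

Let $B=\varinjlim B_n$. The constant functions generate a UHF subalgebra
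$A$. Suppose $a\precsim y_0$ for a non-zero $a\in A^+$. Then a non-zero
constant projection is subequivalent to $y_n$ in some $B_n$. So $y_n$ has
a nowhere vanishing section, contrary to $e(y_n)\ne0$. Thus $A$ does not
support $B$.

Let $v_j=1\otimes e^s_{j1}\in A$ be the matrix units in the block indexed
by $s\in S$. For $h\in B_n$, the element
$\frac1m\sum_{j=1}^mv_j^*\phi(h)v_j$ is within $2r\norm h/m$ of
$h(s)\otimes e^s_{11}\in A$. The same holds for matrices over $B_n$. So
every pseudo-expectation $E$ satisfies
\[
 \norm{E(h)}\ge\max_{s\in S}\norm{h(s)}-2r\norm h/m
 \qquad\text{for }h\in\Mat_l(B_n).
\]
At stage $n$ choose $m\ge nr$. Choose $S$ so that the maximum is within
$1/n$ of $\norm h$ for the images $h$ of the first $n$ terms of fixed
dense sequences in $\Mat_l(B_j)$, for all $j,l\le n$. Then every
pseudo-expectation is completely isometric, and so faithful. If $E_1,E_2$
are two of them, then $E_2\circ E_1^{-1}$ extends to a complete
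contraction on $I(A)$ that fixes $A$. Rigidity gives $E_1=E_2$.
\end{example}

\section{Equivalent conditions for crossed products}\label{sec:crossed}

Let $(\mathcal E_t)_{t\in S}$ be an action of a unital inverse semigroup
on $A$ by Hilbert bimodules. An \emph{exotic crossed product} is a
quotient $B$ of $A\rtimes S$ through which the quotient map onto the
essential crossed product $B_{\mathrm{ess}}$ factors. This setting
includes Fell bundles over groups and \'etale groupoids
\cite[Section~2]{KM22}. The next statement contains the part of
\cite[Theorems 7.2 and~7.3]{KM22} that is true for every $A$. The
equivalence of (1), (3), (4) and (5) can also be deduced from
\cite{KM22,KM26}.

\begin{corollary}\label{cor:crossed}
For an exotic crossed product $B$, the following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ is aperiodic;
\item $A\subseteq B$ is aperiodic on average;
\item $A\subseteq B$ has a unique pseudo-expectation;
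\item $A$ supports every $C$ with $A\subseteq C\subseteq B_{\mathrm{ess}}$;
\item $A$ detects ideals in every such $C$;
\item $A$ detects ideals in $\Cst(A,\mathcal E_t)\subseteq B_{\mathrm{ess}}$
for every $t\in S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\mathcal E_t$ give slices with dense span in $B$ and in
$B_{\mathrm{ess}}$. The inclusion $A\subseteq B$ is aperiodic if and only
if $A\subseteq B_{\mathrm{ess}}$ is \cite[Proposition~2.6]{KM22}. The
canonical pseudo-expectation on $B_{\mathrm{ess}}$ is faithful
\cite[Theorem~4.11]{KM21}. Now apply Theorems \ref{thm:main}
and~\ref{thm:regular}.
\end{proof}

Pure outerness cannot be added to this list, by
\cite[Example~2.14]{KM18}. The last example shows the same for topological
freeness. It therefore also excludes the stronger conditions in
\cite[Theorem~7.2]{KM22}. The algebra in the example and the analysis of
its representations are due to Tanaka~\cite{Ta}; we only make his choices
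equivariant. Outer automorphisms of such algebras are discussed in
\cite{Va}. We believe that an example assuming Jensen's diamond principle
appears in Vaccaro's thesis. No extra axiom is used here.

\begin{example}\label{exa:naimark}
We construct a simple unital $\Cst$-algebra $N$ with one-point spectrum
and an outer automorphism $\alpha$ of order two. The resulting action of
$\mathbb Z/2$ is aperiodic by Kishimoto's theorem~\cite{Ki}. It is not
topologically free because it is trivial on $\widehat N$.

Let $C=\bigotimes_{n\ge1}\Mat_2$, with trace $\tau$, and let
$\theta=\bigotimes\operatorname{Ad}\operatorname{diag}(1,-1)$. The Bratteli
diagram of $C^\theta$ shows that $C^\theta\cong C$. A \emph{flag} for a
pure state $f$ is a decreasing sequence of projections $(p_n)_{n\ge0}$
with $\tau(p_n)=2^{-n}$ such that $f$ is the only state with $f(p_n)=1$
for all $n$. Pure product states have flags. So all pure states do, since
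automorphisms act transitively on them~\cite{Po}. Let $f$ be pure and
$\theta$-invariant. Any state $g$ that agrees with $f$ on $C^\theta$
satisfies $g+g\circ\theta=2f$, so $g=f$. Hence $f|_{C^\theta}$ is pure,
and a flag for it in $C^\theta$ is a flag for $f$.

Each $\theta$-fixed class in $\widehat C$ contains an invariant pure
state, given by an eigenvector of an implementing unitary. So we may
choose pure states $(f_i)_{i\in I}$, one from each class, with
$f_i\circ\theta=f_{\bar\imath}$ for an involution $i\mapsto\bar\imath$. Fix
an index $0$ with $\bar0=0$. Choose flags $(p_n^i)$ and partial isometries
$v_n^i$ from $p_n^0-p_{n+1}^0$ to $p_n^i-p_{n+1}^i$ with
\[
 \theta(p_n^i)=p_n^{\bar\imath},\qquad \theta(v_n^i)=v_n^{\bar\imath},
 \qquad v_n^0=p_n^0-p_{n+1}^0 .
\]
For $i=\bar\imath$, make the choices in $C^\theta$. Otherwise make them
for one index of the pair and apply $\theta$. Let $C$ act on the sum
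$H=\bigoplus H_i$ of the GNS spaces, with cyclic vectors $\xi_i$. Then
$\bigcap_np_n^iH=\C\xi_i$. So the strong sums
\[
 U_i=\sum_nv_n^i+|\xi_i\rangle\langle\xi_0|
\]
are unitaries. Put $N=\Cst(C,U_i:i\in I)$. The symmetry
$W\colon a\xi_i\mapsto\theta(a)\xi_{\bar\imath}$ implements $\theta$ and
satisfies $WU_iW=U_{\bar\imath}$. Let $\alpha=\operatorname{Ad}W|_N$. The
following relations hold in $N$:
\begin{equation}\label{eq:shell}
 U_i(1-p_n^0)=\sum_{k<n}v_k^i,\qquad U_ip_n^0U_i^*=p_n^i .
\end{equation}

Let $\rho$ be an irreducible representation of $N$ on $K$, and put
$K_i=\bigcap_n\rho(p_n^i)K$. Then $K_i=\rho(U_i)K_0$. If $K_0=0$, then
$\rho(U_i)\in\rho(C)''$ by \eqref{eq:shell}. So $\rho|_C$ is irreducible,
and some $K_i$ is non-zero, a contradiction. Hence there is a unit vector
$\eta\in K_0$. The vector $\rho(U_i)\eta$ induces the state $f_i$ on $C$.
As the $f_i$ are inequivalent, $V(a\xi_i)=\rho(aU_i)\eta$ defines an
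isometry $H\to K$ that intertwines $C$. The identity $VU_i=\rho(U_i)V$
holds on $\xi_0$ by definition and on each $(1-p_n^0)H$ by
\eqref{eq:shell}. So it holds on $H$. Thus $\rho$ is equivalent to the
identity representation. It follows that $\widehat N$ is a point and $N$
is simple.

Now let $(\rho,K,\eta)$ be the GNS triple of a state on $N$ extending
$\tau$. On $\overline{\rho(C)\eta}$, each flag tends strongly to zero. By
\eqref{eq:shell}, this subspace is invariant under $\rho(U_i)$ and
$\rho(U_i)^*$. So it equals $K$, and $\rho(N)$ lies in the hyperfinite
factor $\rho(C)''$. Let $s_n$ be the matrix $e_{12}+e_{21}$ in the $n$th
tensor factor of $C$. For each $u\in N$, the commutators $\rho([u,s_n])$
tend to zero in the $2$-norm of this factor. Since $\alpha(s_n)=-s_n$, the
automorphism $\alpha$ is outer.
\end{example}

\end{document}
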